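\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Rp}{\mathbb R_+^\times}
\newcommand{\CR}{\mathcal R}
\newcommand{\CE}{\mathcal E}
\newcommand{\U}{\mathfrak U}
\newcommand{\N}{\mathfrak N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ras}{\mathbb R_{\mathrm{an}^*}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Nash groups and polynomially bounded groups]{Structure of Nash groups and of polynomially bounded definable groups}
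\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun's conjugacy theorem and his Levi and Iwasawa decompositions are extended from almost linear Nash groups to all Nash groups, and to all groups definable in a polynomially bounded o-minimal expansion of the real field. The conjugacy theorem fails in every other o-minimal expansion. We also determine when Jordan decompositions exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The facts about definable groups which we need are collected in Section \ref{secdef}. Here we fix the terminology and state the results.

Let $\CR$ be an o-minimal expansion of the real field. ``Definable'' means definable in $\CR$ with parameters. When $\CR$ is the real field itself, definable groups and definable homomorphisms amount to Nash groups, affine or not, and Nash homomorphisms. The structure $\CR$ is called polynomially bounded if each definable function $\R\to\R$ is $O(x^n)$ at $+\infty$ for some $n$. Examples are the real field and the structure $\R_{\mathrm{an}}$ of globally subanalytic sets.

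A representation of a definable group $G$ is a definable homomorphism $G\to\GL_n(\R)$. We write $G^\circ$ for the identity component of $G$, and $\Rp$ for the group of positive real numbers. For Nash groups, the following notions are those of \cite{Su}.

\begin{dfn}
A definable group is almost linear if one of its representations has finite kernel, and reductive if such a representation can be chosen completely reducible. It is elliptic if it is almost linear and compact, and exponential if it is almost linear and torsion-free. It is hyperbolic if it is definably isomorphic to a power of $\Rp$, and unipotent if it has a faithful representation by unipotent matrices.
\end{dfn}

Subgroups carrying these names, or those of the next definition, are understood to be definable. Compact subgroups are not assumed to be definable.

Sun \cite[Theorem 1.16]{Su} proves that in an almost linear Nash group, each elliptic, hyperbolic, unipotent, reductive or exponential subgroup lies in a maximal subgroup of the same type, and that the maximal ones of a given type are conjugate. Our aim is to remove both hypotheses, ``almost linear'' and ``Nash''. Two of the five types must then be described through all of their representations. Theorem \ref{converse} shows that some such change is unavoidable.

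\begin{dfn}
A definable group is linearly elliptic if all its representations have compact image. It is linearly reductive if all its representations are completely reducible.
\end{dfn}

For almost linear Nash groups, these conditions just mean elliptic and reductive (\cite[Theorem 1.14]{Su}). Thus Sun's theorem is a special case of the following

\begin{thm}\label{main}
The following are equivalent for an o-minimal expansion $\CR$ of the real field.
\begin{itemize}
\item[(a)] It is polynomially bounded.
\item[(b)] For every definable group $G$, and for each of the types linearly elliptic, hyperbolic, unipotent, linearly reductive and exponential, every subgroup of $G$ of that type lies in a maximal one, and the maximal ones form a single conjugacy class.
\end{itemize}
\end{thm}

For the rest of this introduction, assume that $\CR$ is polynomially bounded. Every definable group $G$ then has a largest normal unipotent subgroup $\U_G$, its unipotent radical. We call a maximal linearly reductive subgroup of $G$ a Levi component.

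\begin{thm}\label{levi}
Let $L$ be a Levi component of a definable group $G$. Then $G=L\,\U_G$, and $L\cap\U_G=\U_L$ is central in $G^\circ$. The group $G$ is almost linear if and only if $L$ is, and in that case $G=L\ltimes\U_G$.
\end{thm}

\begin{thm}\label{iwasawa}
Let $K$ be a maximal linearly elliptic subgroup of a definable group $G$, and let $B$ be a maximal torsion-free definable subgroup. Then $G=KB$, and $B/\U_B$ is hyperbolic. The group $K\cap B$ is central in $G^\circ$, and $K=C\ltimes(K\cap B)$ for a maximal compact subgroup $C$ of $G$.
\end{thm}

The two intersections can be non-trivial. Both are equal to $\R$ for the Nash group $(\widetilde{\SL}_2(\R)\times\R)/\Z$ of \cite{Co2}, a variant of an example in \cite{CP1}.

We say that $\CR$ is split if every exact sequence $0\to\R\to E\to\Rp\to1$ of commutative definable groups splits definably. This one condition governs the rest of the theory.

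\begin{thm}\label{jordan}
The following are equivalent.
\begin{itemize}
\item[(a)] The structure $\CR$ is split.
\item[(b)] Every torsion-free definable group is exponential.
\item[(c)] Every definable group is the product of a linearly elliptic subgroup and an exponential subgroup.
\item[(d)] Every element of every definable group has a unique expression $ehu$ with pairwise commuting factors, where $e$, $h$ and $u$ lie in a compact, a hyperbolic and a unipotent subgroup, respectively.
\end{itemize}
\end{thm}

The real field and $\R_{\mathrm{an}}$ are split (\cite{PS1}, or Lemma \ref{ext}). So all Nash groups, and all globally subanalytic groups, have Jordan decompositions in the sense of (d). Polynomial boundedness alone does not suffice:

\begin{thm}\label{nonsplit}
Some polynomially bounded o-minimal expansion of the real field is not split.
\end{thm}

Finally we return to Nash groups. Each of Sun's structure theorems, if read with elliptic and reductive subgroups, turns out to characterize almost linearity.

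\begin{thm}\label{converse}
The following are equivalent for a Nash group $G$.
\begin{itemize}
\item[(a)] It is almost linear.
\item[(b)] It has a maximal elliptic subgroup.
\item[(c)] Some reductive subgroup contains a conjugate of every reductive subgroup.
\item[(d)] It is the product of a reductive subgroup and $\U_G$.
\item[(e)] It is the product of an elliptic subgroup and an exponential subgroup.
\item[(f)] The factor $e$ of every Jordan decomposition lies in an elliptic subgroup.
\item[(g)] A maximal compact torus of $G$ lies in an almost linear Nash subgroup.
\end{itemize}
\end{thm}

Let $\N_G$ be the identity component of the common kernel of all representations of $G$. It is the smallest normal Nash subgroup with almost linear quotient.

\begin{thm}\label{kernel}
If $K$ is a maximal linearly elliptic subgroup of a Nash group $G$, then $\N_G=\N_K$.
\end{thm}

The closest earlier work is as follows. Fang and Sun \cite{FS} and Can \cite{Ca} prove analogues of the theorems of Chevalley and Rosenlicht for affine Nash groups. For o-minimal structures, the decomposition into a compact and a torsion-free part is due to Conversano \cite{Co1}, and the conjugacy of maximal torsion-free subgroups to Peterzil and Starchenko \cite{PS2}. Proposition \ref{cocompact}, on which the equality $G=KB$ rests, is therefore known. Levi decompositions relative to the solvable radical and to the largest normal torsion-free subgroup are studied in \cite{CP2, Co2}. In that generality hyperbolic and unipotent groups cannot be separated. Linear definable groups are studied in \cite{PPS}, and the commutative case of Theorem \ref{jordan} (b) is proved in \cite{PS1} for the real field, for $\R_{\mathrm{an}}$ and for certain expansions of it.

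Our main tool is that homomorphisms from $\R$ lift along every definable surjection, in every polynomially bounded structure (Proposition \ref{lift}). Sun's theorems are used for the Nash groups generated by linear definable groups. Real closed fields other than $\R$ are not considered.

\section{Definable groups}\label{secdef}

See \cite{Dr} for o-minimal geometry. By \cite{Pi, OPP}, a definable group $G$ is a Lie group with finitely many components, and has a finite definable $C^p$ atlas for each finite $p$. Definable subgroups are closed, and definable homomorphisms are smooth. The group $G^\circ$, the quotients by normal definable subgroups, and the adjoint representation are definable. For the comparison of semialgebraic groups with Nash groups, see \cite{HP}.

Definable subgroups satisfy the descending chain condition. Hence each subset $X$ lies in a smallest definable subgroup $\la X\ra$, which is commutative if the elements of $X$ commute. We write $\Hom$ for sets of definable homomorphisms, and $\g$ for $\Lie G$.

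An inclusion $H\subset gHg^{-1}$ of definable subgroups is an equality, as both sides have the same dimension and the same number of components. So, to prove Theorem \ref{main} (b) for a given type, it suffices to find one subgroup of that type which contains a conjugate of every other.

We use the following results of \cite{Su} on almost linear Nash groups.
\begin{itemize}
\item Their quotients are almost linear, and so is a Nash group with almost linear identity component (Section 3).
\item Their compact subgroups and semisimple analytic subgroups are Nash subgroups, and continuous representations of elliptic ones are Nash (Theorems 1.7 and 1.13).
\item A connected, simply connected nilpotent Lie group has a unique structure of unipotent Nash group. Analytic subgroups and Lie homomorphisms of such groups are Nash (Theorem 1.8).
\item A commutative one is the direct product of an elliptic, a hyperbolic and a unipotent group (Section 8).
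\item They are reductive exactly when the unipotent radical is trivial (Theorem 1.14). They satisfy the conjugacy theorem quoted above, and have decompositions $L\ltimes\U_G$ and $KB$ with $L$ maximal reductive, $K$ elliptic and $B$ exponential (Theorems 1.16--1.18).
\end{itemize}

\begin{lem}[Cartan, Malcev, Iwasawa; {\cite[Chapter XV]{Ho}}]\label{cmi}
A Lie group $G$ with finitely many components has a maximal compact subgroup $C$, which contains a conjugate of every compact subgroup. The inclusion $C\to G$ is a homotopy equivalence.
\end{lem}

\begin{lem}[{\cite[Theorem 1.2]{PSt}}]\label{pst}
A non-compact definable group has a torsion-free definable subgroup of dimension one.
\end{lem}

\begin{lem}\label{tf}
A definable group $B$ is torsion-free if and only if it is contractible. In this case, its definable quotient groups are torsion-free, it has no proper co-compact definable subgroup, and it is commutative if its Lie algebra is reductive.
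\end{lem}
\begin{proof}
By Lemma \ref{cmi}, both conditions mean that $B$ has no non-trivial compact subgroup. If they hold, then every definable subgroup $H$ is contractible, and hence so is the manifold $B/H$. This gives the next two assertions. If $\Lie B$ is reductive, then $\Ad(B)$ is a torsion-free connected semisimple linear group, and is therefore trivial.
\end{proof}

\begin{lem}[\cite{Mi}]\label{miller}
If $\CR$ is not polynomially bounded, then $\exp:\R\to\Rp$ is definable. If $\CR$ is polynomially bounded, then a definable function $g$ which is not eventually zero satisfies $g(x)\sim bx^r$ at $+\infty$, where $b\neq0$ and the function $x^r$ is definable.
\end{lem}

In the second case, l'H\^opital's rule shows that $g'(x)=O(x^{r-1})$.

\section{One-parameter subgroups}\label{secone}

In Sections \ref{secone} to \ref{secjordan}, $\CR$ is polynomially bounded.

\begin{lem}\label{rep}
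Every representation of $\R$ has the form $t\mapsto e^{tX}$ with $X$ nilpotent. Every representation of $\Rp$ has the form $t\mapsto t^X$ with $X$ diagonalizable over $\R$. In particular, $\Hom(\R,\Rp)$ and $\Hom(\Rp,\R)$ are trivial.
\end{lem}
\begin{proof}
Let $\lambda\in\C$ be an eigenvalue of the generator $X$. Then $e^{\lambda t}$, or $t^\lambda$, is definable, so $\lambda$ is real by o-minimality. In the first case, polynomial boundedness gives $\lambda=0$. In the second, a non-trivial Jordan block would make $t^\lambda\log t$ definable, and hence also $\log t$.
\end{proof}

Thus hyperbolic groups are linearly reductive. A definable group of unipotent matrices is connected by Lemma \ref{tf}, so it is conjugate to an analytic subgroup of the unitriangular group, and is a Nash group. Hence definable subgroups and quotients of unipotent groups are unipotent, and a unipotent group is covered by images of definable homomorphisms from $\R$. By Lemma \ref{rep} it acts unipotently in each representation. By Engel's theorem, a normal unipotent subgroup therefore acts trivially in each completely reducible representation.

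The next lemma is due to Miller and Starchenko \cite{MS}. We include a short proof.

\begin{lem}\label{onedim}
A torsion-free definable group $(H,*)$ of dimension one is definably isomorphic to $\R$ or to $\Rp$.
\end{lem}
\begin{proof}
Fix a Lie isomorphism $\ell:H\to\R$. Use a definable chart to identify the end of $H$ where $\ell\to+\infty$ with a half-line $(x_0,\infty)$. The form $d\ell$ is invariant, so $\ell'$ is definable. Hence $\ell'(x)\sim bx^r$ with $b>0$ and $r\geq-1$. For $y\in H$ and large $x$ we have $\ell(y)=\int_x^{x*y}\ell'$. It follows that
\[
\ell(y)=\lim_{x\to\infty}\frac{b\,((x*y)^{r+1}-x^{r+1})}{r+1}\quad\text{or}\quad e^{\ell(y)/b}=\lim_{x\to\infty}\frac{x*y}{x},
\]
according as $r>-1$ or $r=-1$. So $\ell$ or $e^{\ell/b}$ is definable.
\end{proof}

For structures with expansions of Puiseux type, the following is contained in \cite{PS1}. The point is that three of the four cases need no expansion.

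\begin{lem}\label{ext}
Let $1\to Z\to E\to Q\to1$ be an exact sequence of commutative definable groups, with $Z,Q\in\{\R,\Rp\}$. It splits definably if $(Z,Q)\neq(\R,\Rp)$. It also splits in the remaining case if every definable function is, near $+\infty$, a finite linear combination of real powers plus a bounded function.
\end{lem}
\begin{proof}
Write all groups multiplicatively for the moment. Let $\ell_Z:Z\to\R$ and $\ell_Q:Q\to\R$ be the identity or the logarithm. Choose a definable section $s:Q\to E$, and a section $\sigma$ which is a Lie homomorphism. Put $f=\ell_Z\circ(s\sigma^{-1})$. The definable cocycle $c(x,y)=s(xy)s(x)^{-1}s(y)^{-1}$ satisfies
\begin{equation}\label{cocycle}
\ell_Z(c(x,y))=f(xy)-f(x)-f(y).
\end{equation}
Let $D=d/d\ell_Q$, which is $d/dx$ or $x\,d/dx$. For large $x$, the section $s$ is $C^1$, and $Df$ differs by a constant from the logarithmic derivative $s^{-1}Ds\in\Lie E$. Hence $Df$ is definable near $+\infty$.

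Suppose that $Df$ is bounded there, so that it has a limit $b$. Multiplying $\sigma$ by $\ell_Z^{-1}\circ(b\,\ell_Q)$, we may assume that $b=0$. Then $f(xy)-f(x)\to0$ as $x\to\infty$, and
\[
\sigma(y)=s(y)\lim_{x\to\infty}c(x,y)
\]
is definable. So we may assume that $Df\sim bx^r$ with $b\neq0$ and $r>0$.

This cannot happen if $Z=\Rp$. Indeed, the right side of \eqref{cocycle} for $y=x$ is asymptotic to a non-zero multiple of $x^{r+1}$ if $Q=\R$, and of $x^{2r}$ if $Q=\Rp$. The left side is $O(\log x)$.

If $Z=Q=\R$, then $f^{(k)}(x)\to0$ for some $k$. Taylor's formula gives
\[
f(y)=\lim_{x\to\infty}\Big(\sum_{j=1}^{k-1}f^{(j)}(x)\frac{y^j}{j!}-c(x,y)\Big).
\]
So $f$ is definable, and therefore so is $\sigma$.

In the last case, write $Df=\sum b_ix^{r_i}+O(1)$ with $b_i\neq0$ and distinct $r_i>0$. Repeated use of Lemma \ref{miller} shows that each $x^{r_i}$ is definable. Subtracting the $Z$-valued function $\sum b_ix^{r_i}/r_i$ from $s$ makes $Df$ bounded.
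\end{proof}

\begin{prp}\label{lift}
Let $\varphi:G\to G'$ be a surjective definable homomorphism.
\begin{itemize}
\item[(a)] The map $\Hom(\R,G)\to\Hom(\R,G')$ is surjective.
\item[(b)] The map $\Hom(\Rp,G)\to\Hom(\Rp,G')$ is surjective if $\CR$ is split, or if $\Hom(\R,G)$ is trivial.
\end{itemize}
\end{prp}
\begin{proof}
Let $Q$ be $\R$ in (a) and $\Rp$ in (b). Passing to a fibre product, we may assume that $G'=Q$, and we look for a definable homomorphic section. We argue by induction on $\dim G$. Replace $G$ by $\la x\ra$, where $\varphi(x)$ is non-trivial. Then $G$ is commutative, and $\varphi$ is still surjective. By Lemmas \ref{pst} and \ref{onedim}, $G$ has a subgroup $H$ definably isomorphic to $\R$ or $\Rp$.

If $\varphi(H)$ is non-trivial, then $\varphi|_H$ is an isomorphism. Otherwise $G/H\to Q$ has a section by induction. The preimage in $G$ of its image is an extension of $Q$ by $H$, and it suffices to split this extension. In (a), Lemma \ref{ext} does so. In (b), there is nothing more to prove if $\CR$ is split. If $\Hom(\R,G)$ is trivial, then so is $\Hom(\R,G/H)$ by (a), which justifies the induction. Moreover $H\cong\Rp$, and Lemma \ref{ext} applies again.
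\end{proof}

\begin{lem}\label{hyp}
A commutative torsion-free definable group $A$ is hyperbolic if and only if $\Hom(\R,A)$ is trivial. Definable subgroups and quotients of hyperbolic groups are hyperbolic.
\end{lem}
\begin{proof}
Necessity follows from Lemma \ref{rep}. Conversely, assume that $\Hom(\R,A)$ is trivial and $A\neq\{1\}$. Then $A$ has a subgroup $H\cong\Rp$. By Proposition \ref{lift} (a) and induction, $A/H$ is hyperbolic. Lifting its factors by Proposition \ref{lift} (b), we get $A\cong H\times A/H$. The criterion passes to subgroups, and to quotients by Lemma \ref{tf} and Proposition \ref{lift} (a).
\end{proof}

\section{Unipotent radicals}

\begin{lem}\label{uniext}
If $N$ is a normal definable subgroup of $G$, and $N$ and $G/N$ are unipotent, then $G$ is unipotent.
\end{lem}
\begin{proof}
Take Malcev bases for $N$ and $G/N$, and lift the one-parameter subgroups of the second basis by Proposition \ref{lift}. We get $\gamma_1,\dots,\gamma_n\in\Hom(\R,G)$ whose generators $X_i$ span $\g$, such that
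\[
\gamma:\R^n\to G,\qquad (t_i)\mapsto\gamma_1(t_1)\cdots\gamma_n(t_n)
\]
is surjective. Each $\ad X_i$ is nilpotent by Lemma \ref{rep}. As $\g$ is solvable, Lie's theorem shows that it is nilpotent. Also, $G$ is contractible. Let $G'$ be the same Lie group with its unipotent Nash structure. The map $\gamma$ is definable both into $G$ and into $G'$. Hence the identity map $G\to G'$ has a definable graph.
\end{proof}

Consequently the product of two normal unipotent subgroups is unipotent, and $\U_G$ exists. Moreover $\U_G=\U_{G^\circ}$, and $G/\U_G$ has trivial unipotent radical.

For $H\subset\GL_n(\R)$, let $\widetilde H$ be the smallest Nash subgroup containing $H$. It has the same invariant subspaces as $H$.

\begin{lem}\label{linear}
Let $H$ be a definable subgroup of $\GL_n(\R)$, and let $P$ be a maximal reductive Nash subgroup of $\widetilde H$. Then
\[
\U_{\widetilde H}\subset H,\qquad H=(H\cap P)\ltimes\U_{\widetilde H},
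\]
and $H\cap P$ acts completely reducibly on $\R^n$.
\end{lem}
\begin{proof}
To prove the inclusion, we may assume that $H$ is connected. Let $\h$ and $\tilde\h$ be the Lie algebras of $H$ and $\widetilde H$. The latter is the algebraic hull of the former. By \cite[Corollary 7.9]{Bo}, $[\h,\h]=[\tilde\h,\tilde\h]$, and this Lie algebra is algebraic. It therefore belongs to a connected normal Nash subgroup $D$ of $\widetilde H$ which is contained in $H$. Write
\[
\widetilde H/D=T_{\mathrm e}\times T_{\mathrm h}\times T_{\mathrm u},
\]
with elliptic, hyperbolic and unipotent factors. The projection of $H/D$ to $T_{\mathrm u}$ is a Nash subgroup, so it equals $T_{\mathrm u}$ by the minimality of $\widetilde H$. By Proposition \ref{lift}, each one-parameter subgroup of $T_{\mathrm u}$ lifts definably to $H/D$. By Lemma \ref{rep}, the components of the lift in $T_{\mathrm e}$ and $T_{\mathrm h}$ are trivial. Thus $T_{\mathrm u}\subset H/D$. Since $\U_{\widetilde H}$ maps into $T_{\mathrm u}$, it lies in $H$.

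The decomposition now follows from $\widetilde H=P\ltimes\U_{\widetilde H}$. It shows that no proper Nash subgroup of $P$ contains $H\cap P$, which gives the last assertion.
\end{proof}

\begin{lem}\label{redlie}
If $\U_G$ is trivial, then $\g$ is reductive.
\end{lem}
\begin{proof}
We may assume that $G$ is connected. Let $Z$ be its center. Then $\Hom(\R,Z)$ is trivial. By Lemma \ref{linear}, it suffices to show that $\Ad(G)=G/Z$ has trivial unipotent radical. Suppose not, and let $V\neq\{1\}$ be the center of $\U_{G/Z}$.

Consider all $\gamma\in\Hom(\R,G)$ whose image in $G/Z$ lies in $V$. For two of them, $\gamma$ and $\gamma'$, and for $s\in\R$, the commutator $t\mapsto[\gamma(t),\gamma'(s)]$ is a definable homomorphism $\R\to Z$. Hence their images commute. A finite product of such images of the largest dimension contains them all, and so is normal in $G$. It is a quotient of some $\R^k$, and it is non-trivial by Proposition \ref{lift}. This contradicts $\U_G=\{1\}$.
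\end{proof}

\begin{prp}\label{surj}
If $\varphi:G\to G'$ is a surjective definable homomorphism, then $\varphi(\U_G)=\U_{G'}$.
\end{prp}
\begin{proof}
Clearly $\varphi(\U_G)\subset\U_{G'}$. Dividing by $\U_G$ and its image, we may assume that $\U_G$ is trivial. We may also assume that $G$ is connected. Let $Z$ be its center. By Lemma \ref{redlie}, $\g$ is reductive. So $\Lie G'$ is reductive, and its center is the image of $\Lie Z$. The nilpotent ideal $\Lie\U_{G'}$ is central, whence $\U_{G'}\subset\varphi(Z)$. As $\Hom(\R,Z)$ is trivial, so is $\Hom(\R,\varphi(Z))$ by Proposition \ref{lift}. Therefore $\U_{G'}$ is trivial.
\end{proof}

\begin{prp}\label{tfhyp}
If $B$ is a torsion-free definable group, then $B/\U_B$ is hyperbolic, and $\U_B$ contains all unipotent subgroups of $B$.
\end{prp}
\begin{proof}
By Lemmas \ref{redlie} and \ref{tf}, $B/\U_B$ is commutative and torsion-free. Its unipotent radical is trivial, so $\Hom(\R,B/\U_B)$ is trivial. This gives the second assertion, and Lemma \ref{hyp} gives the first.
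\end{proof}

\begin{lem}\label{semi}
A definable semidirect product $L\ltimes U$, with $L$ almost linear and $U$ unipotent, is almost linear.
\end{lem}
\begin{proof}
It embeds definably in $L\times(\operatorname{Aut}(\Lie U)\ltimes U)$. The second factor is the group of real points of a linear algebraic group.
\end{proof}

\section{Levi decompositions}

We use two standard facts about complete reducibility. It passes from a group to a normal subgroup, and from a normal subgroup of finite index to the group.

\begin{lem}\label{linred}
A definable group $L$ is linearly reductive if and only if $\Lie L$ is reductive and $\Hom(L^\circ,\R)=0$.
\end{lem}
\begin{proof}
Assume that $L$ is linearly reductive. A representation of $L^\circ$ is a summand of the restriction of the representation of $L$ induced from it. So $L^\circ$ is linearly reductive. Apply this to the adjoint representation, and to $\left(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\right)$ for $\chi\in\Hom(L^\circ,\R)$.

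Conversely, let $H$ be the image of $L^\circ$ in a representation of $L$. By Lemma \ref{linear}, $\U_{\widetilde H}$ is a semidirect factor of $H$. It is central because $\Lie H$ is reductive. So it is a vector group and a direct factor, and it must be trivial. Hence $H$ acts completely reducibly, and so does $L$.
\end{proof}

For a connected definable group $M$, let $M^\flat$ be the common kernel of all elements of $\Hom(M,\R)$. It is definable and stable under definable automorphisms. The quotient $M/M^\flat$ is a vector group, so $M^\flat$ is connected.

\begin{lem}\label{flat}
If $\Lie M$ is reductive, then $M^\flat$ is linearly reductive.
\end{lem}
\begin{proof}
The group $M/(M^\flat)^\flat$ is unipotent by Lemma \ref{uniext}. Its Lie algebra is reductive, so it is a vector group. Thus $(M^\flat)^\flat=M^\flat$, and Lemma \ref{linred} applies.
\end{proof}

\begin{prp}\label{leviprp}
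Every definable group $G$ has a linearly reductive subgroup $L$ which contains a conjugate of every other. It satisfies the conclusions of Theorem \ref{levi}.
\end{prp}
\begin{proof}
Put $H=\Ad(G)$, choose $P\subset\widetilde H$ as in Lemma \ref{linear}, and put $M=\Ad^{-1}(P)$. Then $M$ acts completely reducibly on $\g$, so $\Lie M$ is reductive. Put $M_1=(M^\circ)^\flat$. The identity component $W$ of $M/M_1$ is a vector group. A maximal compact subgroup $F$ of $M/M_1$ is therefore finite, and $M/M_1=FW$. Let $L$ be the preimage of $F$ in $M$. As $L^\circ=M_1$, it is linearly reductive by Lemma \ref{flat}.

Let $R\subset G$ be linearly reductive. The Nash group generated by $\Ad(R)$ acts completely reducibly on $\g$, so it is reductive. By Sun's theorem, it is conjugate into $P$ by an element of $\widetilde H=P\,\U_{\widetilde H}$, and hence by an element of $\U_{\widetilde H}\subset H$. So we may assume that $R\subset M$. Lemma \ref{linred} gives $R^\circ\subset M_1$. The image of $R$ in $M/M_1$ is then finite, and is conjugate into $F$. This proves the first assertion.

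By Proposition \ref{surj}, $\Ad(\U_G)=\U_H\supset\U_{\widetilde H}$, so $G=M\,\U_G$. By the same proposition, $\U_M$ maps onto $W$, so $M=L\,\U_M$. Since $M$ acts completely reducibly on $\g$, the group $\U_M$ acts trivially. Thus $\U_M$ is central in $G^\circ$, and lies in $\U_{G^\circ}=\U_G$. Therefore $G=L\,\U_G$. In the same way, $\U_L$ is central in $G^\circ$ and lies in $\U_G$, which gives $\U_L=L\cap\U_G$.

If $G$ is almost linear, then so is $L$. Conversely, assume that $L$ is almost linear. The connected group $\U_L$ acts trivially in all representations of $L$, so it is trivial. Then $G=L\ltimes\U_G$, which is almost linear by Lemma \ref{semi}.
\end{proof}

\section{Iwasawa decompositions}

Let $G$ be a definable group, and let $C$ be a maximal compact subgroup. The first result is known (\cite{Co1}, \cite[Theorem 3.26]{PS2}). We prove it in the form we need.

\begin{prp}\label{cocompact}
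There is a torsion-free definable subgroup $B$ of $G$ which contains a conjugate of every other. For each such $B$, multiplication $C\times B\to G$ is a diffeomorphism.
\end{prp}
\begin{proof}
We first find a co-compact torsion-free definable subgroup $B$, by induction on $\dim G$. We may assume that $G$ is connected. If it has a non-trivial normal torsion-free definable subgroup, pass to the quotient. Otherwise its center is compact by Lemma \ref{pst}, and $\Ad(G)$ is a semisimple Nash group by Lemma \ref{redlie}. If $\Ad(G)$ is trivial, take $B=\{1\}$. If not, it has a proper co-compact Nash subgroup by the Iwasawa decomposition, and we apply the induction hypothesis to its preimage.

Let $H$ be a torsion-free definable subgroup. The frontier of a non-empty definable set has smaller dimension than the set, so a double coset $HgB$ of least dimension is closed. Then $H/(H\cap gBg^{-1})$ is compact, and $H\subset gBg^{-1}$ by Lemma \ref{tf}.

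The subgroups with this property are the conjugates of $B$, and all are co-compact. For each of them, the orbit map $C\to G/B$ is an embedding of closed manifolds and a homotopy equivalence. Homology modulo $2$ shows that the dimensions agree. So the image is open and closed and meets every component. The last assertion follows.
\end{proof}

\begin{prp}\label{linell}
The group $K=\la C\ra$ is linearly elliptic, and it contains a conjugate of every linearly elliptic subgroup of $G$. With $B$ as above, $K\cap B$ is central in $G^\circ$, and $K=C\ltimes(K\cap B)$.
\end{prp}
\begin{proof}
For a representation $\pi$ of $K$, the compact group $\pi(C)$ is semialgebraic. Its preimage is therefore all of $K$. Thus $K$ is linearly elliptic.

Let $E$ be linearly elliptic, let $C_E$ be a maximal compact subgroup of $E$, and put $E_1=\la C_E\ra$. In view of Lemma \ref{cmi}, it suffices to show that $E=E_1$. As $\Ad(E)$ is compact, $\Lie E$ is reductive, and the commutator subgroup of $E^\circ$ is compact by Weyl's theorem. Being normal, it lies in $C_E$. So $E_1^\circ$ is normal in $E^\circ$. The inclusion $E_1^\circ\to E^\circ$ is a homotopy equivalence, so $E^\circ/E_1^\circ$ is contractible. If it were non-trivial, Proposition \ref{tfhyp} would give it a representation with non-compact image, and induction to $E$ would yield a contradiction. Hence $E=C_EE^\circ=E_1$.

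Let $H$ be any torsion-free definable subgroup of $K$. Its image in the compact group $\Ad(K)\subset\GL(\g)$ is closed and torsion-free. So $H$ is central in $G^\circ$. Then $HB$ is a torsion-free definable group, and $H\subset B$. Thus $K\cap B$ is the largest torsion-free definable subgroup of $K$, and it is normal in $K$. The last equality follows from $G=CB$.
\end{proof}

Put $N=\U_B$, and let $L_B$ be a Levi component of $B$. It is commutative by Lemmas \ref{linred} and \ref{tf}. By Lemma \ref{hyp}, a product of two hyperbolic subgroups of $L_B$ is hyperbolic. So $L_B$ has a largest hyperbolic subgroup $A$.

\begin{prp}\label{an}
The group $AN=A\ltimes N$ is exponential. Every unipotent, hyperbolic or exponential subgroup $H$ of $G$ is conjugate into $N$, $A$ or $AN$, respectively.
\end{prp}
\begin{proof}
By Lemma \ref{rep}, $A\cap N$ is trivial, so Lemma \ref{semi} gives the first assertion. By Proposition \ref{cocompact} we may assume that $H\subset B$. If $H$ is unipotent, then $H\subset N$ by Proposition \ref{tfhyp}. If $H$ is hyperbolic, then it is linearly reductive, so a $B$-conjugate of it lies in $L_B$, and hence in $A$.

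If $H$ is exponential, then $H=L_H\ltimes\U_H$ by Proposition \ref{leviprp}, and $L_H$ is hyperbolic by Proposition \ref{tfhyp}. After conjugating in $B$, we have $L_H\subset A$ and $\U_H\subset N$.
\end{proof}

\section{Jordan decompositions}\label{secjordan}

In this section we prove Theorem \ref{jordan}.

Assume (a), and let $B$ be a torsion-free definable group. Its commutative Levi component $L_B$ maps onto the hyperbolic group $B/\U_B$. By Proposition \ref{lift} (b), the factors of $B/\U_B$ lift to $L_B$. So $B=AN$ in the notation of Proposition \ref{an}, and (b) holds.

By Propositions \ref{cocompact} and \ref{linell}, (b) implies (c). The converse holds because a torsion-free group has no non-trivial linearly elliptic subgroup, again by Proposition \ref{linell}.

Assume (b). By Propositions \ref{cocompact} and \ref{an}, a commutative definable group is a direct product
\begin{equation}\label{can}
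C\times A\times N,
\end{equation}
whose factors contain all compact, hyperbolic and unipotent subgroups, respectively. Applied to $\la x\ra$, this gives a decomposition $x=ehu$. Let $x=e'h'u'$ be another one. The commutative group $\la e',h',u'\ra$ contains $\la x\ra$. In its decomposition \eqref{can} we have $e,e'\in C$, $h,h'\in A$ and $u,u'\in N$. So the two expressions agree, and (d) holds.

Finally, assume (d), and let $E$ be a commutative definable extension of $\Rp$ by $\R$. Choose $x=ehu\in E$ with non-trivial image in $\Rp$. The images of $e$ and $u$ are trivial, so that of $h$ is not. A hyperbolic subgroup containing $h$ meets $\R$ trivially, and so maps isomorphically onto $\Rp$. This proves (a).

\section{Almost linearity of Nash groups}\label{secnash}

In this section $\CR$ is the real field. It is split, by Lemma \ref{ext} and Puiseux expansions. Let $\mathbb S$ be the unit circle in $\C^\times$.

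\begin{lem}\label{derived}
Let $G$ be a connected Nash group with reductive Lie algebra, and let $S$ be the analytic subgroup with Lie algebra $[\g,\g]$. Then $1$ has arbitrarily small open neighborhoods in the Lie group $S$ which are semialgebraic in $G$. If $S$ has finite center, then it is a Nash subgroup.
\end{lem}
\begin{proof}
Let $S_k$ be the image of the map $G^{2k}\to S$ which forms a product of $k$ commutators. It is semialgebraic in $G$, and $S=\bigcup_kS_k$. By Sard's theorem, one of these maps is submersive at some point. Translates of the images of small semialgebraic neighborhoods of that point prove the first assertion.

If $S$ has finite center, take a Cartan decomposition $S=C_S\exp(\mathfrak a)C_S$, with Weyl group $W$. The compact group $C_S$ lies in a semialgebraic set $Y\subset S$, by the first assertion. Since $\mathfrak a=\sum_{w\in W}(w-1)\mathfrak a$, we have $\exp(\mathfrak a)\subset S_{|W|}$. So $S=YS_{|W|}Y$ is semialgebraic.
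\end{proof}

\begin{prp}\label{torus}
If a maximal compact torus $T$ of a Nash group $G$ lies in an almost linear Nash subgroup, then $G$ is almost linear.
\end{prp}
\begin{proof}
The group $T$ is a Nash subgroup, Nash isomorphic to a power of $\mathbb S$. It lies in a Levi component $L$. By Proposition \ref{leviprp}, we may replace $G$ by $L^\circ$. Then $\g=\s\oplus\z$, with $\s$ semisimple and $\z$ central. Let $S$ and $Z$ be the corresponding analytic subgroups. The group $Z$ is Nash, and \eqref{can} gives $Z=Z_{\mathrm e}\times Z_{\mathrm h}\times Z_{\mathrm u}$. The central compact torus $Z_{\mathrm e}$ lies in $T$, so it is elliptic. Thus $Z$ is Nash isomorphic to a product of copies of $\mathbb S$, $\Rp$ and $\R$.

By Lemma \ref{derived}, the local homomorphism $p:sz\mapsto z$ ($s\in S$, $z\in Z$) is semialgebraic near $1\in G$. Compose it with a Nash homomorphism $\mathbb S\to T$. The coordinates of the resulting local map send $e^{i\theta}$ to
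\[
e^{i\lambda\theta}\in\mathbb S,\qquad e^{\mu\theta}\in\Rp,\qquad\text{or}\qquad\nu\theta\in\R.
\]
These entire functions of $\theta$ are algebraic over $\C(e^{i\theta})$. So they take finitely many values on a generic coset of $2\pi\Z$. Therefore $\lambda\in\mathbb Q$ and $\mu=\nu=0$.

It follows that $dp$ restricts to a projection $\Lie T\to\Lie Z_{\mathrm e}$ which is rational with respect to the integral lattices. Its kernel is the Lie algebra of a compact torus $T_S\subset S$, and $T_S\times Z_{\mathrm e}\to T$ is a finite covering. The maps
\[
\pi_1(T)\to\pi_1(G)\to\pi_1(G/Z)
\]
are surjective. Hence the image of $\pi_1(T_S)$ has finite index in $\pi_1(G/Z)$, and the covering $S\to G/Z$ is finite. The center of $G/Z$ is discrete and semialgebraic, so $S$ has finite center. By Lemma \ref{derived}, $S$ is a Nash subgroup, and it is almost linear through its adjoint representation. Thus $G$ is a quotient of the almost linear Nash group $S\times Z$.
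\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
By \cite[Theorems 1.10 and 1.16--1.18]{Su}, (a) implies all the other conditions. Proposition \ref{torus} says that (g) implies (a). In (d) the product is semidirect, so (d) implies (a) by Lemma \ref{semi}. We deduce (g) from each of the remaining conditions. Let $T$ be a maximal compact torus of $G$.

(b) Let $E$ be a maximal elliptic subgroup, and let $C\supset E$ be a maximal compact subgroup. Write $C^\circ=SZ$, with $S$ semisimple and $Z$ the connected center. The finite group $Z[n]$ of $n$-torsion points is normalized by $E$. So $E\,Z[n]$ is elliptic, and $Z[n]\subset E$. Since $E$ is closed, it contains $Z$, which is therefore elliptic. Lemma \ref{derived}, applied to $\la C\ra^\circ$ (see Proposition \ref{linell}), shows that $S$ is a Nash subgroup. Hence $C^\circ$ is a Nash quotient of $S\times Z$, and is almost linear.

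(c) Finite groups are reductive. So a maximal compact subgroup $C'$ of the given reductive subgroup contains $(\Z/q\Z)^{\dim T}$ for each prime $q$. For large $q$ this subgroup lies in $(C')^\circ$. By \cite{BS}, a finite commutative subgroup of a connected compact Lie group normalizes a maximal torus. If $q$ is prime to the order of the Weyl group, our subgroup lies in that torus. So $C'$ contains a compact torus of dimension $\dim T$.

(e) If $G=EB$ with $E$ elliptic and $B$ exponential, then a compact subgroup $C\supset E$ equals $E(C\cap B)=E$. So $E$ is a maximal compact subgroup.

(f) A topological generator of $T$ is its own factor $e$. An elliptic subgroup which contains it contains $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Clearly $\N_K\subset\N_G$, and the adjoint representation shows that $\N_G$ is central in $G^\circ$. So $\N_K$ is normal in $G=KG^\circ$. The group $K/\N_K$ is almost linear and linearly elliptic, and hence elliptic. Write $G=KB$ as in Propositions \ref{cocompact} and \ref{linell}. The image of $B$ in $G/\N_K$ is torsion-free, and hence exponential by Theorem \ref{jordan}. By Theorem \ref{converse} (e), $G/\N_K$ is almost linear. Therefore $\N_G\subset\N_K$.
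\end{proof}

\section{A structure which is not split}\label{secnon}

We work inside the structure $\Ras$ of \cite{DS}. It is o-minimal and polynomially bounded. It defines on $[0,1]$ each series $\sum c_\alpha t^\alpha$ whose exponents form a well ordered subset of $[0,\infty)$ and which converges absolutely at some $t>1$. Put
\[
\Lambda_k=\{1+j/k^2\mid j=1,\dots,k\},\qquad\Lambda=\bigcup_{k\geq2}\Lambda_k.
\]
For $r\in\Lambda$, define $\phi_r:\Rp\to\R$ by $\phi_r(x)=x^r-1$ for $x\geq1$ and $\phi_r(1/x)=-\phi_r(x)$. Fix positive numbers $\epsilon_r$ with finite sum, and give $\Omega=\prod_{r\in\Lambda}[0,\epsilon_r]$ the product of the normalized Lebesgue measures. For $a\in\Omega$, and for a function $\phi$ on $\Rp$, put
\[
f_a=\sum_{r\in\Lambda}a_r\phi_r,\qquad\delta\phi(x,y)=\phi(xy)-\phi(x)-\phi(y).
\]
The set $2-\Lambda$ is well ordered, and $f_a(1/t)=t^{-2}\sum a_rt^{2-r}-\sum a_r$ for $0<t\leq1$. So $f_a$ is definable in $\Ras$. Hence
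\[
\CR_a=(\R,<,+,\cdot,\delta f_a)
\]
is o-minimal and polynomially bounded. The goal of this section is the following

\begin{prp}\label{ae}
For almost every $a\in\Omega$, the structure $\CR_a$ is not split.
\end{prp}

We introduce a countable family of functions $\tau(a,x)$ on the spaces $\Omega\times\R^n$, called terms. The initial terms are the polynomials in $x$ with rational coefficients, and $\delta f_a(\theta(x_1),\theta(x_2))$, where $\theta(s)=s+\sqrt{1+s^2}$. New terms are formed by sums, by products, by permuting the real variables or adding dummy ones, and by passing from $\tau(a,x,y)$ ($x\in\R^n$, $y\in\R^l$) to
\[
\tau^\sharp(a,x)=\min\big\{1,\ \inf\{|x-x'|^2\mid\tau(a,x',y)=0\text{ for some }y\}\big\}.
\]
Every term is continuous in $x$. By compactness,
\begin{equation}\label{sharp}
\tau^\sharp(a,x)=\lim_{R\to\infty}\ \lim_{\lambda\to\infty}\ \min_{(x',y)\in[-1,1]^{n+l}}\min\{1,\ |x-Rx'|^2+\lambda\,\tau(a,Rx',Ry)^2\}.
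\end{equation}
In particular, terms are Borel functions.

The proof of the next lemma follows the pattern of the theorems of the complement of Gabrielov and Wilkie (see \cite{Wi}).

\begin{lem}\label{complement}
Every set which is definable in $\CR_a$ without parameters is a coordinate projection of the zero set of $\tau(a,\cdot)$, for some term $\tau$.
\end{lem}
\begin{proof}
Let $\CE$ be the family of these projections. Its members are definable in $\CR_a$. It is closed under finite unions, intersections, products and projections, and it contains the order relation and the graphs of $+$, $\cdot$ and $\delta f_a$. If $X\in\CE$, then its closure $\overline X$ is the zero set of some $\tau^\sharp(a,\cdot)$. So $\overline X$ and its complement belong to $\CE$. It remains to prove that $\CE$ is closed under all complements.

We first show that the boundary of a set $X\subset\R^n$ in $\CE$ lies in a closed set $Z\in\CE$ with $\dim Z<n$. Let $X$ be the projection of the zero set of $\tau(a,x,y)$, and put
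\[
X'=\{(x,t)\mid t>0,\ \tau(a,x,y)=0\text{ for some $y$ with }|y|\leq1/t\}.
\]
This set is closed in $\R^n\times(0,\infty)$. So its complement $X''$ in that half-space belongs to $\CE$, and so does its relative boundary $P=X'\cap\overline{X''}$. Put $Z=\{x\mid(x,0)\in\overline P\}$. As $\dim P\leq n$ and $Z\times\{0\}\subset\overline P\setminus P$, we have $\dim Z<n$. If $x_1\in X$ and $x_2\notin X$, then the segment from $(x_1,t)$ to $(x_2,t)$ meets $P$ for all small $t$. So the segment from $x_1$ to $x_2$ meets $Z$. Hence $Z$ contains the boundary of $X$.

Now let $X\subset Y\subset\R^n$ be in $\CE$. We show that $Y\setminus X\in\CE$ by induction on $d=\dim Y$, starting from $Y=\emptyset$. By the good directions lemma (\cite[Chapter 7, \S4]{Dr}), there is a rational linear map $\pi:\R^n\to\R^d$ whose fibres in $Y$ are finite, say of size at most $b$. Let $X_j\in\CE$ be the set of points with at least $j$ preimages in $X$. Choose a closed set $Z\in\CE$ with $\dim Z<d$ which contains the boundaries of $X_1,\dots,X_{b+1}$.

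The part of $Y\setminus X$ over $Z$ is in $\CE$ by induction. A point $y\in Y$ with $\pi(y)\notin Z$ lies outside $X$ if and only if, for some $0\leq j\leq b$, we have $\pi(y)\notin\overline{X_{j+1}}$ and there are $j$ distinct points of $X$ over $\pi(y)$, all different from $y$. This condition defines a member of $\CE$.
\end{proof}

Fix $k$, and identify $V=\R^{\Lambda_k}$ with the span of the $\phi_r$, $r\in\Lambda_k$. If we freeze the coordinates of $a$ outside $\Lambda_k$, then the construction of a term yields a function $\tau(v,x)$ on $V\times\R^n$ which is definable in $\Ras$. Let $W_m\subset V^*$ be the closure of the set of linear combinations of $m$ functionals of the form $\phi\mapsto\delta\phi(x,y)$. It is stable under scalars, and $W_m+W_{m'}\subset W_{m+m'}$.

Say that an $\Ras$-definable function $g(v,x)$ has rank at most $m$ if its partial differential $d_vg$ lies in $W_m$ generically, that is, outside a nowhere dense definable set.

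\begin{lem}\label{rank}
Each term has rank at most some $m$ which depends neither on $k$ nor on the frozen coordinates.
\end{lem}
\begin{proof}
The initial terms have rank at most $1$, and the bounds add under sums and products. If $\tau$ has rank at most $m$, then so does the innermost minimum in \eqref{sharp}, as a function of $v,x,x',y,R,\lambda$. So it suffices to show that a pointwise limit preserves the bound, and that a minimum over one variable at most doubles it. Write $z$ for all the other variables, including $v$.

Suppose that $g(z,t)\to h(z)$ as $t\to0^+$, with $g$ definable. A nowhere dense definable set has a finite fibre over a generic $z$. So, for generic $z$ and small $t$, the point $(z,t)$ avoids any given such set, for instance the one where $g$ is not $C^1$. We claim that
\begin{equation}\label{limit}
d_zg(z,t)\to dh(z)\quad\text{for generic }z.
\end{equation}
Otherwise, monotonicity and cell decomposition give a box $O$, a number $\epsilon>0$ and a coordinate $z_i$ such that $g-h$ is $C^1$ and $|\partial(g-h)/\partial z_i|\geq\epsilon$ on $O\times(0,\epsilon)$. By the mean value theorem, this contradicts $g-h\to0$. As $W_m$ is closed, \eqref{limit} settles the case of limits.

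Now let $h(z)=\min_{|y|\leq1}g(z,y)$, where $g$ is continuous in $y$ and has rank at most $m$. Choose a definable minimizer $\eta(z)$. Near a generic $z$, it is $C^1$, and either is constantly $\pm1$ or takes values in $(-1,1)$. In the first case $h$ is a limit as above. In the second, \eqref{limit} applied to $g(z,\eta(z)\pm t)$ gives
\[
(d_vg)(z,\eta\pm t)+(\partial_yg)(z,\eta\pm t)\,d_v\eta\ \longrightarrow\ d_vh.
\]
By monotonicity, $(\partial_yg)(z,\eta-t)\leq0\leq(\partial_yg)(z,\eta+t)$ for small $t$. So some convex combination of the two left sides contains no $d_v\eta$, and lies in $W_{2m}$. Therefore $d_vh\in W_{2m}$.
\end{proof}

\begin{lem}\label{interp}
If $k\geq3m+2$, then the functional $\phi\mapsto\phi(2)$ does not belong to $W_m$.
\end{lem}
\begin{proof}
We claim that there is a bounded set $\mathcal B\subset V$ such that, for any $k-1$ points of $\Rp$, some $\phi\in\mathcal B$ agrees with $\log$ at these points. By the symmetry $x\mapsto1/x$, we may assume that the points are at least $1$. In the variable $y=x^{1/k^2}\geq1$, the elements of $V$ are the functions
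\[
y^{k^2+1}p(y)-p(1),\qquad\deg p<k.
\]
Choose nodes $1=y_0<y_1<\dots<y_{k-1}$ which include the given points, and let $p$ interpolate $g(y)=k^2y^{-k^2-1}\log y$ at them. Then $p(1)=0$, and the resulting element of $V$ agrees with $\log x$ at the nodes. Newton's formula reads
\[
p(y)=\sum_{j<k}c_j\prod_{i<j}(y-y_i),\qquad
c_j=\frac1{2\pi\sqrt{-1}}\int_{\operatorname{Re}w=1/2}\frac{g(w)\,dw}{(w-y_0)\cdots(w-y_j)},
\]
with the line oriented downwards. On this line $g$ is integrable and $|w-y_i|\geq y_i/2$. So $|c_j|\,y_0\cdots y_j$ is bounded in terms of $k$ alone. Hence so are the coefficients of $p$, which proves the claim.

A linear combination $\xi$ of $m$ functionals $\phi\mapsto\delta\phi(x,y)$ involves at most $3m$ points. Since $\delta\log=0$, some $\phi\in\mathcal B$ satisfies $\xi(\phi)=0$ and $\phi(2)=\log2$. Thus such $\xi$ stay at a positive distance from the evaluation at $2$.
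\end{proof}

\begin{proof}[Proof of Proposition \ref{ae}]
Assume that $\CR_a$ is split. The law
\[
(u,x)(u',x')=(u+u'+\delta f_a(x,x'),\,xx')
\]
makes $\R\times\Rp$ a commutative definable extension of $\Rp$ by $\R$. So some $\CR_a$-definable function $g$ satisfies $\delta g=\delta f_a$. For every such $g$, the difference $g-f_a$ is a homomorphism $\Rp\to\R$ definable in $\Ras$, and it vanishes by Lemma \ref{rep}. Thus $f_a$ is the only definable solution. Quantifying over the parameters in a formula for $g$, we see that $f_a$ is definable in $\CR_a$ without parameters. Lemma \ref{complement}, applied to $\{f_a(2)\}$ and followed by the operation $\sharp$, gives a term $\tau$ with
\begin{equation}\label{bad}
\tau(a,x)=\min\{1,(x-f_a(2))^2\}\quad\text{for all }x\in\R.
\end{equation}

It now suffices to show that, for a fixed term $\tau$, the set of $a$ satisfying \eqref{bad} is null. This set is Borel, since only rational $x$ need be tested. Take $m$ from Lemma \ref{rank}, and put $k=3m+2$. If the set had positive measure, then by Fubini's theorem so would one of its slices in the direction of $V$. This slice is definable in $\Ras$, so it has interior. Then $d_v\tau$ is a non-zero multiple of $\phi\mapsto\phi(2)$ on a non-empty open set of pairs $(v,x)$. This contradicts Lemmas \ref{rank} and \ref{interp}.
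\end{proof}

\section{Proofs of the results in the Introduction}

We finish by assembling the statements of the Introduction.

In Theorem \ref{main}, the implication (a) $\Rightarrow$ (b) is given by Proposition \ref{leviprp} for linearly reductive subgroups, by Proposition \ref{linell} for linearly elliptic subgroups, and by Proposition \ref{an} for the other three types.

For the converse, assume that $\CR$ is not polynomially bounded. By Lemma \ref{miller}, $\R$ and $\Rp$ are definably isomorphic. So both factors of the affine group $\Rp\ltimes\R$ are unipotent and hyperbolic. Both are maximal of either type, because the whole group is not nilpotent. They are not conjugate, because one of them is normal. Hence (b) fails.

Theorem \ref{levi} is Proposition \ref{leviprp}. Theorem \ref{iwasawa} combines Propositions \ref{tfhyp}, \ref{cocompact} and \ref{linell}. Theorem \ref{jordan} is proved in Section \ref{secjordan}, and Theorem \ref{nonsplit} follows from Proposition \ref{ae}. Theorems \ref{converse} and \ref{kernel} are proved in Section \ref{secnash}.

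\end{document}
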